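\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,bm}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bn}{{\bm{n}}}
\newcommand{\be}{{\bm{e}}}
\newcommand{\bA}{{\bm{A}}}
\newcommand{\bB}{{\bm{B}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oG}{\mathring{\Gamma}}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Zeros of type I polynomials for Nikishin systems]{Zeros of type I multiple orthogonal polynomials for Nikishin systems of any order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Nikishin systems of any number of measures, we determine all the multi-indices at which a given type I polynomial is forced to have all its zeros on the last generating interval. At these indices the zeros are simple and interlace with those of the neighbouring polynomials. At every other index we bound the number of exceptional zeros.

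When the generating intervals lie alternately on two complementary half-lines, which is automatic for two measures, we obtain the optimal bound, and the exact ranges of real-rootedness and interlacing outside of small degrees. We also show that these systems stay perfect under partial Christoffel transforms of any order at the separating point.
\end{abstract}
\maketitle

\section{Introduction}

For a closed interval $\Gamma\subseteq\bbR$, write $\oG$ for its interior and $\calM(\Gamma)$ for the class of sign-definite measures on $\Gamma$ that have infinite support and finite moments. The $m$-function of a measure $\sigma$ is
\[
m_\sigma(z)=m[\sigma](z)=\int\frac{d\sigma(x)}{x-z}.
\]
Let $r\ge2$, let $\sigma_1,\dots,\sigma_r\in\calM(\bbR)$, and let $\Gamma_k$ be the convex hull of the support of $\sigma_k$. We assume that $\Gamma_k$ and $\Gamma_{k+1}$ are disjoint, or share one point which is an atom of neither $\sigma_k$ nor $\sigma_{k+1}$. Define an upper triangular $r\times r$ matrix function $F$ by
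\begin{equation}\label{eq:F}
F_{kk}=1,\qquad F_{kl}=m[F_{k+1,l}\,\sigma_{k+1}],\quad k<l,
\end{equation}
where all the measures $F_{kl}\sigma_k$ are assumed to be finite. Put $f_l=F_{1l}$. The measures $\mu_l=f_l\sigma_1$ form the Nikishin system $\bm\mu=\calN(\sigma_1,\dots,\sigma_r)$, see \cite{Nik,FL2}.

Let $\bn\in\bbN^r$, where $\bbN=\{0,1,\dots\}$, and $|\bn|=n_1+\dots+n_r$. We say that a vector $\bB=(B_1,\dots,B_r)$ of real polynomials has \emph{type $\bn$} if $\deg B_i\le n_i-1$ for all $i$. Nikishin systems are perfect \cite{FL1,FL2}: for each $\bn\neq\bm0$ exactly one vector $\bA_\bn=(A_\bn^{(1)},\dots,A_\bn^{(r)})$ of type $\bn$ satisfies
\begin{equation}\label{eq:typeI}
\sum_{i=1}^r\int A_\bn^{(i)}(x)\,x^k\,d\mu_i(x)=\delta_{k,|\bn|-1},\qquad k=0,\dots,|\bn|-1.
\end{equation}
Its entries are the type I multiple orthogonal polynomials.

For $r=2$, Kozhan and Vaktn\"as \cite{KV} proved that the zeros of $A^{(1)}_\bn$ for $n_1+1\le n_2$, and those of $A^{(2)}_\bn$ for $n_1+1\ge n_2$, are simple, lie in $\oG_2$, and interlace with the zeros of the lower neighbours. Their simulations suggested that the statement on location fails at the other indices. Here we treat every $r$ and every $\bn$.

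\smallskip

To state the first result, put $\bn^*=\bn-\be_r=(n_1,\dots,n_{r-1},n_r-1)$ and
\begin{equation}\label{eq:E}
E_j(\bn)=\sum_{i=1}^r(n_j^*-n_i^*)_+,
\end{equation}
where $t_+=\max(t,0)$. Theorem~\ref{thm:location} says that at most $E_j(\bn)$ zeros of $A^{(j)}_\bn$ lie outside $\oG_r$. Moreover, for $n_j\ge2$, \emph{the zeros of $A_\bn^{(j)}$ lie in $\Gamma_r$ for every Nikishin system if and only if}
\begin{equation}\label{eq:cone}
n_j^*=\min(n_1^*,\dots,n_r^*).
\end{equation}
Under \eqref{eq:cone} the polynomials $A^{(j)}_\bn,A^{(j)}_{\bn-\be_1},\dots,A^{(j)}_{\bn-\be_r}$ interlace pairwise (Theorem~\ref{thm:interlacing}). For $r=2$ condition \eqref{eq:cone} gives the two ranges of \cite{KV}, so we also obtain a proof of their optimality.

The second result concerns \emph{alternating} systems. By this we mean that there is a point $c\in\bbR$ such that $\oG_k\subset H_k$ for all $k$, where $H_1,H_2$ are the two components of $\bbR\setminus\{c\}$ and $H_{k+2}=H_k$. Every system with $r=2$ is alternating. Put
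\begin{equation}\label{eq:D}
D_j(\bn)=\sum_{i<j}(n_j-n_i-1)_+ +\sum_{i>j}(n_j-n_i)_+ .
\end{equation}
Then at most $D_j(\bn)$ zeros of $A_\bn^{(j)}$ lie outside $H_r$ (Theorem~\ref{thm:alt}). \emph{This bound is attained whenever it is smaller than the degree}, and the exceptional zeros, except at most one, can then be non-real (Theorem~\ref{thm:sharp}). Outside of small degrees, real-rootedness holds for all alternating systems exactly when $D_j(\bn)\le1$, and interlacing exactly when $D_j(\bn)=0$. For $r=2$ and $j=1$ each of these ranges contains one more diagonal than in \cite{KV}.

Since $D_r=E_r$, these answers for $A_\bn^{(r)}$ are exact in the class of all Nikishin systems too. For $j<r$ we have $D_j\le E_j\le D_j+j$, so a non-trivial bound \eqref{eq:E} is optimal up to an additive error of at most $j$. For non-alternating systems and $j<r$ we do not remove this error, and we do not classify all the indices with interlacing. Such a classification has to involve parity: for $r=3$, $j=1$ and $\bn=(n,n,n)$, $n\ge2$, interlacing holds for every system if and only if $n$ is even (Theorem~\ref{thm:parity}).

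The third result (Theorem~\ref{thm:TP}) is that for alternating systems the transforms $((x-c)^{k_1}\mu_1,\dots,(x-c)^{k_r}\mu_r)$ are perfect for all $k_1,\dots,k_r\in\bbN$, and that $A_\bn^{(j)}$ and its derivatives of order less than $n_j$ do not vanish at $c$. Kozhan \cite{K} recently proved the case $r=2$, $k_1+k_2=1$, and deduced that $A_\bn^{(j)}(c)\ne0$ when $r=2$.

\smallskip

Section~\ref{s:prelim} gathers tools for counting sign changes. In Section~\ref{s:minors} we show that suitable ratios of minors of $F$ are Herglotz functions, which lets us eliminate the entries of $\bA_\bn$ in any order. Location of zeros is the subject of Section~\ref{s:location}, extremal systems are built in Section~\ref{s:sharp}, and interlacing is proved in Section~\ref{s:interlacing}. Section~\ref{s:higher} treats Wronskians and Christoffel transforms.

For general $r$ and non-increasing $\bn$, location and interlacing of the zeros of the last entry $A^{(r)}_\bn$ are known from the study of the associated linear forms, see \cite{FLLS,Lop}. For indices at a bounded distance from the diagonal, L\'opez Lagomasino and Medina Peralta \cite{LM} showed under mild assumptions that the zeros of all entries can accumulate only on $\Gamma_r\cup\{\infty\}$; see also \cite{FLM} for related lower bounds on the number of zeros in $\oG_r$. The idea of dividing a linear form by one of its weights before passing to the next interval is taken from Fidalgo and L\'opez Lagomasino \cite{FL1,FL2}, and Proposition~\ref{prop:herglotz} is a determinantal counterpart of their transformations. Minors were used to study Nikishin systems on star-like sets in \cite{DL}. For the link between total positivity and normality of Christoffel transforms, see \cite{Man}.

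\section{Preliminaries}\label{s:prelim}

\subsection{Linear forms}\hfill\\

For a vector of polynomials $\bB$, let $L_\bB=\sum_iB_if_i$. We say that a function \emph{has $Z$ sign changes} on an interval if it takes non-zero values of alternating signs at some $Z+1$ increasing points of the interval. So the phrase means ``at least $Z$'', and for $Z=0$ it means that the function is not identically zero. We rely on the AT property of Nikishin systems.

\begin{thm}[{\cite[Thm 1.1]{FL2}}]\label{thm:AT}
If $\bB\ne\bm0$ has type $\bn$, then $L_\bB$ has at most $|\bn|-1$ zeros on any interval disjoint from $\Gamma_2$.
\end{thm}

By the usual argument, if $\bB\neq\bm0$ and $L_\bB$ is $\sigma_1$-orthogonal to the polynomials of degree less than $Z$, then $L_\bB$ has $Z$ sign changes on $\oG_1$. In particular $L_{\bA_\bn}$ has $|\bn|-1$ sign changes there, and so $\deg A_\bn^{(j)}=n_j-1$ for $n_j\ge1$. Our examples use the following converse.

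\begin{lem}\label{lem:realize}
Fix $\sigma_2,\dots,\sigma_r$ and an open interval $J$ disjoint from $\Gamma_2$. If $\bB$ has type $\bn$ and $L_\bB$ has $|\bn|-1$ sign changes on $J$, then $\bB=\bA_\bn$ for some $\sigma_1$ with compact support in $J$.
\end{lem}
\begin{proof}
Let $L_\bB$ alternate at $x_1<\dots<x_{|\bn|}$, and let $\omega(x)=\prod_l(x-x_l)$. For all small $t$ the measures $\sum_l\delta_{x_l+t}/(L_\bB(x_l+t)\,\omega'(x_l))$ have one and the same sign. Each of them satisfies \eqref{eq:typeI} with $\bB$ in place of $\bA_\bn$, because the left-hand side is a divided difference of $x^k$. Take $\sigma_1$ to be their average over $t\in[0,\eps]$.
\end{proof}

Call a system \emph{separated} if all $\Gamma_k$ are compact and $\Gamma_k\cap\Gamma_{k+1}=\varnothing$. For a separated alternating system we also require $\Gamma_k\subset H_k$.

\begin{lem}\label{lem:approx}
For any Nikishin system, $(f_1,\dots,f_r)$ is a pointwise limit on $\bbR\setminus\Gamma_2$ of the corresponding tuples for separated systems whose $k$-th interval lies in $\oG_k$ for every $k$.
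\end{lem}
\begin{proof}
Each $f_l(x)$ is an iterated integral of a sign-definite product of Cauchy kernels. An atom of $\sigma_k$ at an endpoint of $\Gamma_k$ has positive distance from $\Gamma_{k\pm1}$. Moving it slightly into $\oG_k$ therefore changes the kernels by factors uniformly close to $1$. Next restrict the measures to compact intervals exhausting $\oG_k$, and use monotone convergence. Finally, add small multiples of the Lebesgue measure on these intervals to keep the supports infinite.
\end{proof}

\subsection{Counting sign changes}\hfill\\

Let $\Gamma$ and $\Gamma'$ be disjoint compact intervals, where $\Gamma'$ may be empty. We consider identities
\begin{equation}\label{eq:MPQ}
M=P+gQ,
\end{equation}
in which $g-m_\tau$ is a polynomial for some $\tau\in\calM(\Gamma)$, the function $M$ is analytic in $\bbC\setminus\Gamma$, and $P,Q$ are analytic in $\bbC\setminus\Gamma'$. All four functions are real on the real line and have at most a pole at infinity. Below, $O$ refers to $z\to\infty$. Part (b) of the next lemma is the classical argument, compare \cite[Lemma 2.1]{FL2}. Part (c) gains one more sign change by passing to a half-line.

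\begin{lem}\label{lem:count}
\textup{(a)} $M-m[Q\tau]$ is a polynomial.

Suppose further that $M\not\equiv0$ vanishes at $Z\ge n\ge0$ distinct points of $\bbR\setminus\Gamma$, and let $w$ be the monic polynomial with these zeros.

\textup{(b)} If $M=O(z^{n-1})$, then $Q$ has $Z-n$ sign changes on $\oG$.

\textup{(c)} Let $J\supset\Gamma$ be an open half-line disjoint from $\Gamma'$, such that $w$ has the same sign on $\Gamma$ and near the infinite end of $J$. Assume $P=O(z^{n-1})$ and one of the following:
\begin{enumerate}
\item[(c1)] $Q=O(z^{n-1})$, and $g=az+b+m_\tau$ with $a\tau\ge0$;
\item[(c2)] $Q=O(z^{n})$, and $g=b+m_\tau$ with $b\,m_\tau\ge0$ on $\bbR\setminus\overline J$.
\end{enumerate}
Then $Q$ has $Z-n$ sign changes on $J$.
\end{lem}
\begin{proof}
The function $Qm_\tau-m[Q\tau]=\int\frac{Q(z)-Q(x)}{x-z}d\tau(x)$ is analytic near $\Gamma$. So $M-m[Q\tau]$ is entire and of polynomial growth, which gives (a).

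In (b) and (c) we have $Q\not\equiv0$, since otherwise $M=P$ would be a non-zero polynomial of degree less than $n$ with $Z\ge n$ zeros. Changing the signs of $g$ and $Q$ if needed, we take $\tau$ positive. Suppose the conclusion fails. Then there is a real polynomial $p\not\equiv0$ of degree at most $Z-n-1$ such that $h=pQ/w$ is non-negative on $\Gamma$, and in case (c) also near the infinite end of $J$. The function $pM/w=pP/w+gh$ is analytic off $\Gamma$. Integrating it along a contour close to $\Gamma$, we find that its coefficient of $z^{-1}$ at infinity is
\[
\gamma=\frac1{2\pi i}\oint h\,m_\tau\,dz=-\int h\,d\tau<0 .
\]
In case (b), $pM/w=O(z^{-2})$, so $\gamma=0$. In case (c), $pP/w=O(z^{-2})$, and we compute $\gamma$ as a limit along $J$. Under (c1), $h=O(z^{-2})$ and $\gamma=\lim az^2h(z)\ge0$. Under (c2), $h=O(z^{-1})$ and $\gamma=\lim bz\,h(z)\ge0$, because $m_\tau$ has on $\bbR\setminus\overline J$ the sign that $z$ has near the infinite end of $J$. Each case gives a contradiction.
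\end{proof}

\section{Minors of Nikishin systems}\label{s:minors}

In this section the system is separated, and $\Gamma_{r+1}=\varnothing$. For column vectors $\bm v_1,\dots,\bm v_k$, let $\Delta(\bm v_1,\dots,\bm v_k)$ be the determinant formed by the first $k$ rows of $(F\bm v_1,\dots,F\bm v_k)$. An index $i$ in the argument stands for $\be_i$, and the empty determinant is $1$. For a set of indices $I$, we write $\Delta_I$ when $I$ is listed in increasing order. Put $[k]=\{1,\dots,k\}$, and let $\chi_k$ be the indicator function of $[k]$.

\subsection{Real zeros and order at infinity}\hfill\\

Define an upper triangular matrix $U$ by
\begin{equation}\label{eq:U}
U_{kk}=1,\qquad U_{a,k+1}=-m[U_{ak}\,\sigma_{k+1}],\quad a\le k.
\end{equation}

\begin{lem}\label{lem:minors}
We have $U=F^{-1}$, also when some $\sigma_k$ have finite support. If $|I|=k$ and $d=|I\setminus[k]|$, then $\Delta_I$ is analytic in $\bbC\setminus\Gamma_{k+1}$, has no zeros on $\bbR\setminus\Gamma_{k+1}$, and $z^d\Delta_I(z)$ has a finite non-zero limit at infinity.
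\end{lem}
\begin{proof}
We claim that the upper left $k\times k$ block of $U$, multiplied by the first $k$ rows of $F$, equals $(\mathrm{Id}\,|\,K^{(k)})$, where
\[
K^{(k)}_{al}=m[U_{ak}F_{k+1,l}\,\sigma_{k+1}],\qquad a\le k<l .
\]
For $a=k$ this is \eqref{eq:F}. Since $K^{(k)}_{a,k+1}=-U_{a,k+1}$, the step from $k$ to $k+1$ amounts to
\[
K^{(k)}_{al}+U_{a,k+1}F_{k+1,l}=K^{(k+1)}_{al},\qquad a\le k,\quad l>k+1.
\]
This is the partial fraction identity $m_\alpha m_\beta=m[m_\beta\alpha]+m[m_\alpha\beta]$ for $\alpha=U_{ak}\sigma_{k+1}$ and $\beta=F_{k+2,l}\sigma_{k+2}$. The claim follows, and $k=r$ gives $UF=\mathrm{Id}$.

If $d=0$ then $\Delta_I=1$. Otherwise $\pm\Delta_I$ is the minor of $K^{(k)}$ with rows $a\in[k]\setminus I$ and columns $l\in I\setminus[k]$. By the Andr\'eief identity it equals
\[
\frac1{d!}\int_{\Gamma_{k+1}^d}\det\big(U_{ak}(x_s)\big)_{a,s}\,\det\big(F_{k+1,l}(x_s)\big)_{l,s}\,\prod_{s=1}^d\frac{d\sigma_{k+1}(x_s)}{x_s-z}.
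\]
Up to signs, the $U_{ak}$ are the weights $f_i$ of $\calN(\sigma_{k+1},\sigma_k,\dots,\sigma_2)$, and the $F_{k+1,l}$ are those of $\calN(\sigma_{k+1},\dots,\sigma_r)$. By Theorem~\ref{thm:AT} for multi-indices with entries $0$ and $1$, neither determinant vanishes when the $x_s$ are distinct. Their product is symmetric in the $x_s$, so it has a constant sign. All the assertions on $\Delta_I$ follow.
\end{proof}

Let $S$ be a list of $k-1$ distinct indices, and let $i\ne l$ be two indices not in $S$. Lemma~\ref{lem:minors} gives
\begin{equation}\label{eq:order}
\frac{\Delta(S,l)}{\Delta(S,i)}=O\big(z^{\chi_k(l)-\chi_k(i)}\big).
\end{equation}
We also have, for every vector $\bB$, the three-term Pl\"ucker relation
\begin{equation}\label{eq:plucker}
\frac{\Delta(S,\bB)}{\Delta(S,i)}=\frac{\Delta(S,l,\bB)}{\Delta(S,l,i)}+\frac{\Delta(S,l)}{\Delta(S,i)}\cdot\frac{\Delta(S,i,\bB)}{\Delta(S,i,l)} .
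\end{equation}
Indeed, by Cramer's rule the first and last fractions on the right are the coefficients of the columns $i$ and $l$ when the first $k+1$ entries of $F\bB$ are expanded in the columns $S,i,l$ of $F$. Inserting this expansion into $\Delta(S,\bB)$ gives \eqref{eq:plucker}.

\subsection{Ratios of minors are Herglotz functions}\hfill\\

\begin{prop}\label{prop:herglotz}
With $S,i,l$ as above, $\Delta(S,i)$ has no zeros in $\bbC\setminus\Gamma_{k+1}$, and
\begin{equation}\label{eq:g}
g:=\frac{\Delta(S,l)}{\Delta(S,i)}=az+b+m_\tau,\qquad \tau\in\calM(\Gamma_{k+1}),\quad b\in\bbR,\quad a\tau\ge0 .
\end{equation}
If $i<l$ then $a=0$. The sign of $\tau$ is that of $\Delta(S)\Delta(S,i,l)\,\sigma_{k+1}$.
\end{prop}
\begin{rem}
Thus for polynomial $\bB$, the relation \eqref{eq:plucker} has the form \eqref{eq:MPQ} with $\Gamma=\Gamma_{k+1}$ and $\Gamma'=\Gamma_{k+2}$.
\end{rem}
\begin{proof}
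For a permutation $\pi$ of $[r]$, put
\[
\Delta_k=\Delta(\pi_1,\dots,\pi_k),\qquad g_k=\Delta(\pi_1,\dots,\pi_{k-1},\pi_{k+1})/\Delta_k.
\]
We prove the following by induction on the number of inversions of $\pi$: for $1\le k<r$, the minor $\Delta_k$ has no zeros off $\Gamma_{k+1}$, and $g_k-m_{\tau_k}$ is a polynomial for some $\tau_k\in\calM(\Gamma_{k+1})$ with the sign of $\Delta_{k-1}\Delta_{k+1}\sigma_{k+1}$. For the identity permutation, $\Delta_k=1$ and $g_k=m_{\sigma_{k+1}}$.

Assume the statement for $\pi$, let $\pi_k<\pi_{k+1}$, and exchange these two entries. Mark the new objects by a tilde. Then $\widetilde\Delta_k=g_k\Delta_k$, while $\widetilde\Delta_s=\Delta_s$ for $s<k$ and $\widetilde\Delta_s=-\Delta_s$ for $s>k$. For $|s-k|\ge2$, neither $g_s$ nor $\Delta_{s-1}\Delta_{s+1}$ changes.

By \eqref{eq:order}, $g_k$ is bounded at infinity, so $g_k-m_{\tau_k}$ is a real constant. Hence $g_k$ or $-g_k$ is a Herglotz function, and $g_k$ has no non-real zeros. By Lemma~\ref{lem:minors} it has no zeros on $\bbR\setminus\Gamma_{k+1}$ either. So $\widetilde\Delta_k$ has no zeros off $\Gamma_{k+1}$. The Herglotz representation of $\widetilde g_k=1/g_k$ has the form \eqref{eq:g}, with a measure of the sign opposite to $\tau_k$. Its support is infinite because $g_k$ is not rational.

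It remains to treat the neighbours $k\pm1$, when they lie in $[r-1]$. With $S_s=(\pi_1,\dots,\pi_s)$, two applications of \eqref{eq:plucker} give
\begin{align*}
\widetilde g_{k-1}&=-\Delta(S_{k-2},\pi_k,\pi_{k+1})/\Delta_k+g_{k-1}\,g_k,\\
\widetilde g_{k+1}&=\Delta(S_{k-1},\pi_{k+2})/\Delta_k-g_{k+1}\,g_k .
\end{align*}
Lemma~\ref{lem:count}(a), with $\Gamma'=\Gamma_{k+1}$ and $Q=\pm g_k$, yields $\widetilde\tau_{k-1}=g_k\tau_{k-1}$ and $\widetilde\tau_{k+1}=-g_k\tau_{k+1}$. All three new measures have the required signs, and the induction is complete.

If $i<l$, then $g$ is bounded at infinity by \eqref{eq:order}, which gives \eqref{eq:g} with $a=0$. If $i>l$, then $g$ is the reciprocal of such a function, and \eqref{eq:g} is its Herglotz representation.
\end{proof}

\subsection{Alternating systems}\hfill\\

For alternating systems we always assume that $c=0$, $H_1=(0,\infty)$, and $m_{\sigma_{k+1}}>0$ on $H_k$ for each $k$. This is achieved by an affine change of variable and by changing the signs of the $\sigma_k$. The latter only changes the signs of the type I polynomials.

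\begin{lem}\label{lem:positive}
For a separated alternating system, $\Delta_I>0$ on $H_{|I|}$ for every $I$. If $i<l$, then in \eqref{eq:g} we have $b\,m_\tau\ge0$ on $H_k$.
\end{lem}
\begin{proof}
Let $\epsilon(I)$ be the sign of $\Delta_I$ on $H_{|I|}$, which is constant by Lemma~\ref{lem:minors}. Note that $\Gamma_{k+1}\subset H_{k-1}=H_{k+1}$. By Proposition~\ref{prop:herglotz}, for $i<l$ the sign of $g\,m_\tau$ on $H_k$ is
\begin{equation}\label{eq:signs}
\epsilon(S)\,\epsilon(S\cup\{i\})\,\epsilon(S\cup\{l\})\,\epsilon(S\cup\{i,l\}),
\end{equation}
since the signs that arise from sorting the four lists cancel.

We show $\epsilon(I)=1$ by induction on the weight $\sum_{s\in I}s-k(k+1)/2$, where $k=|I|$. Weight zero means $I=[k]$ and $\Delta_I=1$. Otherwise choose $l\in I\setminus[k]$ and $i\in[k]\setminus I$, and let $S=I\setminus\{l\}$. Then $g=m_\tau$ by \eqref{eq:order}, so \eqref{eq:signs} equals $1$. The three sets in \eqref{eq:signs} other than $I$ have smaller weight, so $\epsilon(I)=1$.

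Consequently $g\,m_\tau>0$ on $H_k$ whenever $i<l$. As $b=g(\infty)$, the last claim follows.
\end{proof}

\section{Zero location}\label{s:location}

\subsection{From a linear form to one of its coefficients}\hfill\\

All our positive results on location and interlacing come from the next statement or from its proof.

\begin{prop}\label{prop:key}
Let $\bB$ have type $\bn$, and let $L_\bB$ have $|\bn|-n_j+s$ sign changes on $\oG_1$, where $s\ge0$.
\begin{enumerate}[(i)]
\item If $E_j(\bn)=0$, then $B_j$ has $s$ sign changes on $\oG_r$.
\item If the system is alternating and $D_j(\bn)=0$, then $B_j$ has $s$ sign changes on $H_r$.
\end{enumerate}
\end{prop}
\begin{proof}
The hypothesis is a finite set of strict inequalities. By Lemma~\ref{lem:approx} we may therefore assume, keeping the same $\bB$, that the system is separated.

Write $i\succ l$ if $n_i>n_l$, or if $n_i=n_l$ and $i<l$. For every $k$, the relation $i\succ l$ implies
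\begin{equation}\label{eq:weight}
n_l+\chi_k(l)\le n_i+\chi_k(i).
\end{equation}
If $S$ has $k-1$ entries, $i\notin S$, and \eqref{eq:weight} holds for all $l\notin S$, then \eqref{eq:order} gives
\begin{equation}\label{eq:growth}
\frac{\Delta(S,\bB)}{\Delta(S,i)}=\sum_{l\notin S}B_l\,\frac{\Delta(S,l)}{\Delta(S,i)}=O(z^{n_i-1}).
\end{equation}
List the indices other than $j$ as $\pi_1\succ\dots\succ\pi_{r-1}$. We prove by induction on $k$ that $\Delta(\pi_1,\dots,\pi_{k-1},\bB)$ has
\[
Z_k=s+n_{\pi_k}+\dots+n_{\pi_{r-1}}
\]
sign changes on $\oG_k$ in case (i), and on $H_k$ in case (ii). For $k=1$ this is the hypothesis. For $k=r$ it is the conclusion, since the determinant is then $\pm B_j$.

Let $k<r$, $S=(\pi_1,\dots,\pi_{k-1})$ and $i=\pi_k$. Write \eqref{eq:plucker} with $l=j$ as $M=P+gQ$. By the induction hypothesis, $M\not\equiv0$ has $Z_k\ge n_i$ zeros in $\oG_k$ (respectively $H_k$). The denominator of $Q$ has a constant sign on $\Gamma_{k+1}$ (respectively $H_{k+1}$). So it suffices to check that Lemma~\ref{lem:count} applies with $n=n_i$.

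(i) We show that \eqref{eq:weight} holds also for $l=j$. Then \eqref{eq:growth} holds and Lemma~\ref{lem:count}(b) applies. Suppose \eqref{eq:weight} fails for $l=j$. If $j<r$, then \eqref{eq:cone} forces $n_i=n_j$ and $i>k$. If $j=r$, then $\chi_k(j)=0$, and \eqref{eq:cone} forces $n_i=n_r-1$ and $i>k$. In both cases $n_i=\min_ln_l<n_r$. Hence $\pi_k,\dots,\pi_{r-1}$ all carry this minimal entry, so they increase and differ from $r$. They are thus $r-k$ distinct elements of $\{k+1,\dots,r-1\}$, which is impossible.

(ii) If $i\succ j$, then \eqref{eq:growth} holds and Lemma~\ref{lem:count}(b) applies. Let $j\succ i$. Using \eqref{eq:growth} for the lists $(S,j)$ and $(S,i)$, we get $P=O(z^{n_i-1})$ and $Q=O(z^{n_j-1})$. Since $D_j(\bn)=0$, there are two possibilities. Either $i>j$ and $n_j=n_i$, and then (c1) holds by Proposition~\ref{prop:herglotz}. Or $i<j$ and $n_j=n_i+1$, and then (c2) holds by Lemma~\ref{lem:positive}. So Lemma~\ref{lem:count}(c) applies with $J=H_{k+1}$, which contains no zeros of $w$.
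\end{proof}

\subsection{Zero location for arbitrary Nikishin systems}\hfill\\

\begin{thm}\label{thm:location}
Let $r\ge2$, $\bn\in\bbN^r$, and $n_j\ge1$.
\begin{enumerate}[(i)]
\item For every Nikishin system, $A_\bn^{(j)}$ has at least $n_j-1-E_j(\bn)$ sign changes on $\oG_r$. In particular, if \eqref{eq:cone} holds, then all its zeros are simple and lie in $\oG_r$.
\item For some separated Nikishin system, $A_\bn^{(j)}$ has at least
\[
\min\big(n_j-1,\ n_j^*-\min\nolimits_in_i^*\big)
\]
zeros outside $\Gamma_r$. This number is positive if $n_j\ge2$ and \eqref{eq:cone} fails.
\end{enumerate}
\end{thm}
\begin{rem}
At $\bn=(n,\dots,n,n+1)$ all the $r$ entries have all their zeros in $\oG_r$. The bounds in (i) and (ii) agree whenever at most one $i$ has $n_i^*<n_j^*$, and so for all $\bn$ if $r=2$.
\end{rem}
\begin{proof}
(i) Put $\widetilde n_i=n_i+(n_j^*-n_i^*)_+$. Then $E_j(\widetilde\bn)=0$, $\widetilde n_j=n_j$, and $|\widetilde\bn|=|\bn|+E_j(\bn)$. The vector $\bA_\bn$ has type $\widetilde\bn$, and its form has $|\bn|-1=|\widetilde\bn|-n_j+s$ sign changes, where $s=n_j-1-E_j(\bn)$. If $s\ge0$, apply Proposition~\ref{prop:key}(i).

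(ii) Start from any separated system with $\sigma_r$ positive. Let $q=\max(1,\min_in_i^*)$, and let $\sigma_r^0$ be the sum of unit masses at $q$ distinct points of $\oG_r$. Let $\omega$ be the monic polynomial vanishing at these points. A superscript $0$ means that $\sigma_r$ is replaced by $\sigma_r^0$. Put $\bm C=\omega\,U^0\be_r$. Then $L^0_{\bm C}=0$, because $F^0U^0=\mathrm{Id}$. We have $C_r=\omega$. For $i<r$, the function $U_{i,r-1}$ has a constant sign on $\Gamma_r$, so by \eqref{eq:U}, $C_i$ is a polynomial of exact degree $q-1$ which is coprime to $\omega$.

If $L^0_\bB=0$, then $\omega\bB-B_r\bm C$ has zero last entry and zero form, so it vanishes by Theorem~\ref{thm:AT}. Hence $L_\bB^0=0$ only if $\bB$ is a polynomial multiple of $\bm C$.

Suppose first that $\min_in_i^*=n_l^*\ge1$. Then $\bm C$ has type $\bn$ and $\deg C_l=n_l-1$. Consider the systems with last generator $\sigma^0_r+\eps\sigma_r$. Normalize their vectors $\bA_\bn$ to have unit norm, and let $\bB$ be a limit point as $\eps\downarrow0$. The form $L_\bB^0$ is $\sigma_1$-orthogonal to the polynomials of degree less than $|\bn|-1$. If it is not zero, it has $|\bn|-1$ sign changes on $\oG_1$. Choose $t$ so that $\bB+t\bm C$ has type $\bn-\be_l$. For small $\eps>0$ the form of this vector still has $|\bn|-1$ sign changes, contrary to Theorem~\ref{thm:AT}. So $L_\bB^0=0$, and $\bB$ is a non-zero constant multiple of $\bm C$. Since $\deg A_\bn^{(j)}-\deg C_j=n_j^*-q$, that many zeros tend to infinity along the subsequence, while $\Gamma_r$ stays fixed.

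Now suppose $\min_in_i^*\le0$, and write $\sigma_r^0=\delta_\xi$. No non-zero multiple of $\bm C$ has type $\bn$. So the forms $L^0_\bB$ with $\bB$ of type $\bn$ make up an $|\bn|$-dimensional space of functions on $\oG_1$. By interpolation at suitable $|\bn|$ points, one of them has $|\bn|-1$ sign changes. After a small perturbation of $\bB$ we also have $B_j(\xi)\ne0$. Spread $\delta_\xi$ uniformly over an interval so short that the sign changes persist and $B_j$ has no zeros on it. Lemma~\ref{lem:realize} completes the proof.
\end{proof}

\subsection{Zero location for alternating systems}\hfill\\

\begin{thm}\label{thm:alt}
For an alternating system and $n_j\ge1$, the polynomial $A_\bn^{(j)}$ has at least $n_j-1-D_j(\bn)$ sign changes on $H_r$. If $D_j(\bn)\le1$, then all its zeros are real and simple.
\end{thm}
\begin{proof}
Increase each $n_i$, $i\neq j$, by the corresponding summand of \eqref{eq:D}, and argue as in Theorem~\ref{thm:location}(i) with Proposition~\ref{prop:key}(ii). For the last claim, a real polynomial of degree $n_j-1$ with $n_j-2$ sign changes has only real simple zeros.
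\end{proof}

\section{Optimality for alternating systems}\label{s:sharp}

\begin{thm}\label{thm:sharp}
\begin{enumerate}[(i)]
\item Let $D_j(\bn)\le n_j-2$, or let $j=1$ and $D_1(\bn)\le n_1-1$. For some separated alternating system, $A_\bn^{(j)}$ has exactly $n_j-1-D_j(\bn)$ zeros in $H_r$ and exactly $2\lfloor D_j(\bn)/2\rfloor$ non-real zeros.
\item Let $n_j\ge5$ and $n_i\ge2$ for all $i$. Then $A_\bn^{(j)}$ is real-rooted for every alternating system if and only if $D_j(\bn)\le1$.
\end{enumerate}
\end{thm}
\begin{rem}
For $r=2$ and $n_1,n_2\ge1$, part (i) covers the small degrees as well. Thus $A_\bn^{(1)}$ is real-rooted for every system if and only if $n_1\le n_2+1$, and $A_\bn^{(2)}$ is if and only if $n_2\le n_1+2$.
\end{rem}

We first describe some operations on alternating systems. We then construct the example for $j=1$ and non-increasing $\bn$, and transfer it to the general case.

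\subsection{Operations on alternating systems}\hfill\\

For a separated alternating system and $x>0$ we have $f_1=1$ and
\begin{equation}\label{eq:rho}
f_l(x)=\int\frac{d\rho_2(t_2)\cdots d\rho_l(t_l)}{(x+t_2)(t_2+t_3)\cdots(t_{l-1}+t_l)},
\end{equation}
where $\rho_k$ is the image of $|\sigma_k|$ under $x\mapsto|x|$. Consider the row vectors $u\cdot(f_1,\dots,f_r)$, where the system is separated and alternating and $u$ is any positive function on $H_1$. Let $\calF_r$ be the closure of this set in the topology of pointwise convergence on $H_1$. By Lemma~\ref{lem:approx} and its proof, $\calF_r$ contains the tuple of every alternating system, and every tuple \eqref{eq:rho} with positive Radon measures $\rho_k$ on $(0,\infty)$ for which the integrals converge.

\begin{lem}\label{lem:operations}
Let $(f_1,\dots,f_r)\in\calF_r$.
\begin{enumerate}[(a)]
\item Replacing $f_{k+1}$ by $f_{k+1}+af_k$, where $a\ge0$, gives an element of $\calF_r$.
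\item $(f_2,\dots,f_r,f_1/x)\in\calF_r$.
\item The elements of $\calF_r$ with $f_1>0$ and with each $x^{(l-1)/r}f_l/f_1$ between two positive constants on $H_1$ are dense in $\calF_r$.
\end{enumerate}
\end{lem}
\begin{proof}
By continuity and homogeneity, it is enough to consider a tuple \eqref{eq:rho} of a separated system.

(a) Add $aR\,\delta_R$ to $\rho_{k+1}$ and let $R\to\infty$. The increment of $f_{k+1}$ tends to $af_k$, and the increment of $f_l$ for $l>k+1$ is $O(1/R)$.

(c) Add $\eps t^{-1/r}dt$ to each $\rho_k$. For $0<\beta<1$ the integral $\int_0^\infty t^{-\beta}(x+t)^{-1}dt$ is a positive multiple of $x^{-\beta}$. A compactly supported measure contributes at most a constant times $(1+x)^{-1}\le x^{-\beta}$. Integrating in $t_l,\dots,t_2$ in turn gives the bounds. Now let $\eps\to0$.

(b) We first show that $(f_1,\dots,f_r,1/x)\in\calF_{r+1}$. Add $2\eta\eps\,\delta_\eps$ to each of $\rho_2,\dots,\rho_r$, and put $\rho_{r+1}=\eta^{1-r}\delta_\eps$. Expand \eqref{eq:rho} according to which variables sit at the new atom. For fixed $\eta$, a term is $O(\eps)$ if it has a maximal run of such consecutive variables that does not contain $t_{r+1}$. So the first $r$ functions tend to $f_1,\dots,f_r$ as $\eps\to0$. In the remaining terms of $f_{r+1}$, exactly the last $s+1$ variables equal $\eps$. Such a term is $1/(x+\eps)$ if $s=r-1$, and is $O(1/\eta)$ uniformly in $\eps$ if $s<r-1$. Let $\eps\to0$ and then $\eta\to\infty$.

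It remains to show that deleting the first entry maps $\calF_{r+1}$ into $\calF_r$. Take a separated alternating system of $r+1$ measures, and put
\[
G_{kl}=\frac{\Delta(2,\dots,k,l+1)}{\Delta(2,\dots,k,k+1)},\qquad 1\le k,l\le r .
\]
This matrix is upper triangular with unit diagonal, and its first row is $(f_2,\dots,f_{r+1})/f_2$. By Proposition~\ref{prop:herglotz} and Lemma~\ref{lem:positive}, $G_{k,k+1}=b_k+m_{\tau_k}$, where $\tau_k\in\calM(\Gamma_{k+1})$ has the sign of $\sigma_{k+1}$ and $b_k\ge0$. For $l>k$, \eqref{eq:plucker} gives
\[
G_{kl}=\frac{\Delta(2,\dots,k,k+2,l+1)}{\Delta(2,\dots,k,k+2,k+1)}+G_{k,k+1}\,G_{k+1,l},
\]
and the fraction vanishes at infinity by \eqref{eq:order}. So $T=G(\infty)$ has the entries $T_{kl}=b_k\cdots b_{l-1}$, that is,
\[
T=(\mathrm{Id}+b_1\be_1\be_2^{\top})\cdots(\mathrm{Id}+b_{r-1}\be_{r-1}\be_r^{\top}).
\]
By Lemma~\ref{lem:count}(a), $G_{kl}=T_{kl}+m[G_{k+1,l}\tau_k]$. Hence $GT^{-1}$ is the matrix \eqref{eq:F} built from $\tau_1,\dots,\tau_{r-1}$ in place of $\sigma_2,\dots,\sigma_r$, and its first row lies in $\calF_r$. By (a), so does the first row of $G$.
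\end{proof}

Call a vector $\bB$ of type $\bn$ \emph{admissible for $\bn$} if $\sum_iB_if_i$ has $|\bn|-1$ sign changes on $H_1$ for some $(f_1,\dots,f_r)\in\calF_r$. Admissible vectors form an open set among the vectors of type $\bn$. By Lemma~\ref{lem:realize}, each of them equals $\bA_\bn$ for some separated alternating system. The substitution
\begin{equation}\label{eq:move}
B_k\mapsto B_k-aB_{k+1},\qquad a\ge0,
\end{equation}
leaves the form unchanged if we modify the $f_i$ as in Lemma~\ref{lem:operations}(a).

We use the word \emph{$\Lambda$-star} for a set of $\Lambda$ simple non-zero roots of a real polynomial, of which at most one is positive and at most one is negative. A star persists under small real perturbations of the coefficients, and so does the property that it avoids $H_r$.

\subsection{Non-increasing multi-indices}\hfill\\

\begin{lem}\label{lem:base}
Let $n_1\ge\dots\ge n_r\ge1$ and $\Lambda=\min(D_1(\bn),n_1-1)$. There is a vector $\bB$ admissible for $\bn$ such that $B_1$ has a $\Lambda$-star. If $\Lambda=D_1(\bn)$, then this star avoids $H_r$.
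\end{lem}
\begin{proof}
\emph{Step 1: a discrete model.} Put $N_k=n_k+\dots+n_r$. For each $k$ choose $2N_k-1$ distinct points in $H_k$, numbered by increasing modulus. Let $Y_k$ and $w_k$ be the polynomials whose zeros are the odd-numbered and the even-numbered points, respectively, with $Y_k(0)=w_k(0)=1$. Put $Y_{r+1}=1$ and $\Psi_k=w_k/Y_{k+1}$, so that $\Psi_k=O(z^{n_k-1})$. Let $\sigma_{k+1}$ have the mass
\begin{equation}\label{eq:mass}
-\operatorname{Res}_y\Psi_k\,/\,\Psi_{k+1}(y)
\end{equation}
at each zero $y$ of $Y_{k+1}$. The numerators and the denominators both alternate in sign, so $\sigma_{k+1}$ is sign-definite. Since $\Psi_k$ and $\Psi_{k+1}$ are positive between $0$ and the first $y$, the mass there has the sign of $y$. Thus $m_{\sigma_{k+1}}>0$ on $H_k$, and the first row of $F$ lies in $\calF_r$.

Let $\bA=F^{-1}(\Psi_1,\dots,\Psi_r)^\top$, so that $A_r=\Psi_r$ and $A_k=\Psi_k-\sum_{l>k}F_{kl}A_l$. If the $A_l$ with $l>k$ are polynomials, then the last sum differs from $m[\Psi_{k+1}\sigma_{k+1}]$ by a polynomial, and \eqref{eq:mass} shows that $A_k$ is a polynomial too. As $\bn$ is non-increasing, the same downward induction gives $\deg A_k\le n_k-1$. The form $L_\bA=\Psi_1$ has $|\bn|-1$ sign changes on $H_1$, so $\bA$ is admissible.

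\emph{Step 2: two scales.} We may assume $\Lambda\ge1$. Put $\nu_r=n_1-\Lambda\geq1$. Since $n_1-n_r\le\Lambda\le D_1(\bn)$, we have $0\le n_r-\nu_r\le\sum_{k<r}(n_1-n_k)$. Raising $n_2,n_3,\dots$ in turn, each at most to $n_1$, we find integers
\[
n_1=\nu_1\ge\dots\ge\nu_r,\qquad \nu_k\ge n_k\ \text{ for }k<r,\qquad \nu_1+\dots+\nu_r=|\bn| .
\]
Then $N'_k:=\nu_k+\dots+\nu_r\le N_k$, with equality for $k=1,2$. In Step 1, keep the first $2N_k'-1$ points of the $k$-th group fixed, and multiply the others by $R\to\infty$. Then
\begin{equation}\label{eq:limit}
R^{1-\nu_k}\Psi_k(Rz)\to c_kz^{\nu_k-1}\omega_k(z),
\end{equation}
where $c_k\ne0$ and $\omega_k$ is the rational function formed from the moving points, with $\omega_k(0)=1$. Here $\omega_1=1$, and $\omega_r$ is a polynomial. The mass \eqref{eq:mass} is $O(1)$ at a fixed atom and $O(R^{1+\nu_k-\nu_{k+1}})$ at a moving atom.

We claim that for $k\ge2$ the measure $\alpha_k=U_{1,k-1}\sigma_k$ has total variation $O(R^{\nu_1-\nu_k})$. For $k=2$ this holds because $\sigma_2$ has no moving atoms. Assume it for $k$. As $U_{1k}=-m_{\alpha_k}$, we get
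\begin{equation}\label{eq:Ubound}
|U_{1k}(z)|\le \mathrm{const}\cdot R^{\nu_1-\nu_k}/\operatorname{dist}(z,H_k).
\end{equation}
So the masses of $\alpha_{k+1}$ are $O(R^{\nu_1-\nu_k})$ at the fixed atoms and $O(R^{\nu_1-\nu_{k+1}})$ at the moving ones. This proves the claim.

Now $A_1=\sum_kU_{1k}\Psi_k$. By \eqref{eq:limit} and \eqref{eq:Ubound}, each term with $k\ge2$ is $O(R^{n_1-2})$ at the point $Rz$, for fixed non-real $z$. Hence, coefficientwise,
\[
R^{1-n_1}A_1(Rz)\to c_1z^{n_1-1}.
\]

\emph{Step 3: the star.} For $\lambda>0$ put $V=A_1+(-1)^{r-1}\lambda R^\Lambda A_r$. Then
\[
R^{1-n_1}V(Rz)\to z^{\nu_r-1}\big(c_1z^\Lambda+(-1)^{r-1}\lambda c_r\omega_r(z)\big).
\]
As $\lambda\to0$, the last factor has $\Lambda$ roots which, after division by $\lambda^{1/\Lambda}$, tend to the roots of
\begin{equation}\label{eq:binomial}
c_1z^\Lambda+(-1)^{r-1}c_r .
\end{equation}
So $V$ has a $\Lambda$-star if we fix first a small $\lambda$ and then a large $R$.

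Suppose $\Lambda=D_1(\bn)$, that is, $|\bn|=(r-1)n_1+\nu_r$. On $H_r$ the monomial $c_rz^{\nu_r-1}$ has the sign $(-1)^{\nu_r-1}$. The constant $c_1$ has the sign $(-1)^{|\bn|-1}$, so on $H_r$ the sign of $c_1z^{n_1-1}$ is
\[
(-1)^{|\bn|-1+(r-1)(n_1-1)}=(-1)^{r-1}(-1)^{\nu_r-1}.
\]
Thus the two terms of \eqref{eq:binomial} have the same sign on $H_r$, and the star avoids $H_r$.

Finally, apply \eqref{eq:move} to $\bA$ for $k=r-1,\dots,1$ in this order, with parameters $a_k$. This preserves the type, because $\bn$ is non-increasing. We get an admissible $\bB$ with $B_1=\sum_k(-1)^{k-1}a_1\cdots a_{k-1}A_k$. Take $a_1=\dots=a_{r-2}=\eps$ and $a_{r-1}=\lambda R^\Lambda\eps^{2-r}$. Then $B_1\to V$ as $\eps\to0$.
\end{proof}

\subsection{Arbitrary multi-indices}\hfill\\

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
First, Lemma~\ref{lem:base} stays true after any permutation of $n_2,\dots,n_r$. Indeed, let $\bB$ be admissible for $\bn$, and let $n_k>n_{k+1}$ for some $k\ge2$. Let $p$ be the sum of the terms of $B_k$ of degree at least $n_{k+1}$. For large $a$, replacing $B_{k+1}$ by $B_{k+1}+p/a$ preserves the sign changes of the form. Then \eqref{eq:move} removes $p$ from $B_k$. The resulting vector has the same first entry, and is admissible for the index with $n_k$ and $n_{k+1}$ exchanged. Every arrangement is reached from the non-increasing one by such exchanges.

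Now let $\bn$ and $j$ be as in (i) or (ii). Let $d_i$ be the summand of \eqref{eq:D} corresponding to $i$, and $d_j=0$. Let $\kappa=0$ if $j=1$, and $\kappa=1$ otherwise. In both cases $d_i\le n_j-1-\kappa$ for all $i$. Let $\bn'$ consist of the positive integers $n_j-\kappa-d_i$, in the order $i=j,\dots,r,1,\dots,j-1$. Its first entry is the largest, and $D_1(\bn')=D_j(\bn)$. So there is a vector $\bB'$ admissible for $\bn'$, with a tuple $(v_1,\dots,v_r)\in\calF_r$, such that $B_1'$ has a $\Lambda$-star, where
\[
\Lambda=\min(D_j(\bn),\,n_j-1-\kappa).
\]
The star avoids $H_r$ if $\Lambda=D_j(\bn)$. If $j=1$, put $f_i=v_i$. If $j>1$, put
\[
(f_1,\dots,f_r)=(v_{r-j+2},\dots,v_r,\ v_1/x,\dots,v_{r-j+1}/x),
\]
which lies in $\calF_r$ by Lemma~\ref{lem:operations}(b). Rewrite $\sum_iB_i'v_i$ as $\sum_iB_if_i$. Then $B_j=x^\kappa B_1'$. This form has $|\bn'|-1$ sign changes and is a combination of the $|\bn'|$ functions $x^sf_i$ with
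\[
0\le s<\min(n_i,n_j-1)\ \text{ if }i<j,\qquad \kappa\le s<\min(n_i,n_j)\ \text{ if }i\ge j .
\]

By Lemma~\ref{lem:operations}(c) we may assume that $x^sf_i$ is comparable to $x^{s-(i-1)/r}$ on $H_1$. These exponents are distinct. Of the $|\bn|$ functions $x^sf_i$ with $0\le s<n_i$, there are $|\bn|-|\bn'|$ missing from the above list. Those with $s=0<\kappa$ and $i\ge j$ have smaller exponents than all the listed ones. The others have exponents greater than $n_j-1-(j-1)/r$, and so greater than all the listed ones. Add the missing functions one at a time, moving outwards, each with a coefficient so small that the existing sign changes and the star persist. Each new term dominates near $0$ or near $\infty$, so a suitable choice of its sign creates one more sign change. We end with a vector admissible for $\bn$ whose $j$-th entry has a $\Lambda$-star.

In case (i), $\Lambda=D_j(\bn)$. The star gives $D_j(\bn)$ zeros outside $H_r$, at most one of them real. The other zeros lie in $H_r$ by Theorem~\ref{thm:alt}.

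In case (ii), sufficiency is contained in Theorem~\ref{thm:alt}. If $D_j(\bn)\ge2$, then either (i) applies or $\Lambda=n_j-2\ge3$. In both situations there are non-real zeros.
\end{proof}

\section{Zero interlacing}\label{s:interlacing}

Two polynomials \emph{interlace} if their zeros are real and simple, none is common, and they alternate on the line. By the Hermite--Kakeya--Obreschkoff theorem, two linearly independent real polynomials interlace if and only if all their non-trivial real linear combinations have only real simple zeros.

\subsection{Interlacing of neighbouring polynomials}\hfill\\

\begin{thm}\label{thm:interlacing}
Let $n_j\ge2$, and consider the $r+1$ polynomials
\begin{equation}\label{eq:neighbours}
A^{(j)}_\bn,\ A^{(j)}_{\bn-\be_1},\ \dots,\ A^{(j)}_{\bn-\be_r}.
\end{equation}
\begin{enumerate}[(i)]
\item If \eqref{eq:cone} holds, they interlace pairwise for every Nikishin system.
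\item If $D_j(\bn)=0$, they interlace pairwise for every alternating system.
\item If $D_j(\bn)\ge1$, $n_j\ge5$, and all $n_i\ge2$, then for some alternating system no two of them interlace.
\end{enumerate}
\end{thm}
\begin{proof}
In each case all $n_i\ge1$. Let $\mathcal V$ be the space of vectors of type $\bn$ whose form is $\sigma_1$-orthogonal to the polynomials of degree less than $|\bn|-2$. By perfectness, $\dim\mathcal V=2$. The space contains $\bA_\bn$ and all $\bA_{\bn-\be_k}$. Comparing the degrees of the entries, we see that any two of these vectors form a basis.

In cases (i) and (ii), let $\bm0\ne\bB\in\mathcal V$. Then $L_\bB$ has $|\bn|-2$ sign changes on $\oG_1$. By Proposition~\ref{prop:key}, $B_j$ is non-zero and has $n_j-2$ sign changes. As $\deg B_j\le n_j-1$, its zeros are real and simple. This proves the interlacing.

In case (iii), it suffices to make one of the polynomials \eqref{eq:neighbours} have non-real zeros, since it is a real combination of any two of them. If $D_j(\bn)\ge2$, use Theorem~\ref{thm:sharp}(ii). If $D_j(\bn)=1$, then $D_j(\bn-\be_l)=2$ for some $l\ne j$, and Theorem~\ref{thm:sharp}(i) applies to $\bn-\be_l$.
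\end{proof}

\subsection{A parity effect for non-alternating systems}\hfill\\

The word ``alternating'' cannot be dropped from Theorem~\ref{thm:interlacing}(ii), nor from the last claim of Theorem~\ref{thm:alt}.

\begin{thm}\label{thm:parity}
Let $r=3$, $j=1$, and $\bn=(n,n,n)$ with $n\ge2$. If $n$ is even, the polynomials \eqref{eq:neighbours} interlace pairwise for every Nikishin system. If $n$ is odd, then $A^{(1)}_{(n,n,n-1)}$ has non-real zeros for some Nikishin system.
\end{thm}
\begin{proof}
Let $n$ be even. By Theorem~\ref{thm:interlacing}(ii) and reflection, we may assume that $\Gamma_1,\Gamma_2,\Gamma_3$ are ordered from left to right. As above, we must show that $B_1$ has $n-2$ sign changes whenever $\bB$ has type $\bn$ and $L_\bB$ has $3n-2$ sign changes on $\oG_1$. By Lemma~\ref{lem:approx} we may take the system to be separated. Follow the proof of Proposition~\ref{prop:key}(ii), where now $\pi_1=2$ and $\pi_2=3$. At both steps $P=O(z^{n-1})$ and (c1) hold, since they do not use alternation. At the first step take $J=(-\infty,\min\Gamma_3)$. The polynomial $w$ has even degree $3n-2$, so it is positive on $\Gamma_2$ and near $-\infty$. Hence $\Delta(2,\bB)$ has $2n-2$ sign changes to the left of $\Gamma_3$. At the second step take $J=(\max\Gamma_2,\infty)$. Now $w$ is positive on $\Gamma_3$ and near $+\infty$, so $B_1$ has $n-2$ sign changes.

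Let $n\ge3$ be odd. Carry out Step 1 of Lemma~\ref{lem:base} for $(n,n,n-1)$, but place the zeros of $w_1$ to the left of all the atoms of $\sigma_2$. The signs of the masses do not change. The leading coefficient of $A_1$ is $\lim_{z\to\infty}z^{1-n}\Psi_1(z)$, which is now positive. Let $\xi$ be one of the $n-2$ zeros of $\Psi_3$, and add $\lambda\delta_\xi$ to $\sigma_3$, where $\lambda>0$. This does not change $\Psi_3\sigma_3$. So $F^{-1}(\Psi_1,\Psi_2,\Psi_3)^\top$ is still a polynomial vector of the same type, with form $\Psi_1$. By \eqref{eq:U}, its first entry becomes
\[
A_1(z)+\lambda\,m_{\sigma_2}(\xi)\,\frac{\Psi_3(z)}{\xi-z}.
\]
The added polynomial has degree $n-3$, and its leading coefficient has the sign $(-1)^{n-1}=1$. As $\lambda\to\infty$, two zeros of the sum are therefore asymptotic to $\pm iC\sqrt\lambda$ with $C>0$. Fix a large $\lambda$, perturb $\sigma_2$ and $\sigma_3$ slightly to make their supports infinite, and apply Lemma~\ref{lem:realize}.
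\end{proof}

\section{Wronskians and Christoffel transforms of higher order}\label{s:higher}

Proposition~\ref{prop:key} also controls the Wronskians of several consecutive polynomials. That a result of this kind should hold in certain cones of indices was indicated in \cite[Sect.~6]{KV}.

\begin{thm}\label{thm:wronskian}
Let $\bn_1,\dots,\bn_\ell=\bn$ be multi-indices, each obtained from the previous one by adding some $\be_i$. Let $\ell\le n_j$ be even. Assume that \eqref{eq:cone} holds, or that the system is alternating and $D_j(\bn)=0$. Then the Wronskian of $A^{(j)}_{\bn_1},\dots,A^{(j)}_{\bn_\ell}$ has no real zeros.
\end{thm}
\begin{proof}
The vectors $\bA_{\bn_s}$ are linearly independent by \eqref{eq:typeI}. If the Wronskian vanishes at $x_0\in\bbR$, then some real combination $\bB\ne\bm0$ of them has $B_j=(x-x_0)^\ell p$ with $\deg p\le n_j-1-\ell$. But $L_\bB$ has $|\bn|-\ell$ sign changes on $\oG_1$. So $B_j$, and with it $p$, has $n_j-\ell$ sign changes by Proposition~\ref{prop:key}. This is impossible.
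\end{proof}

Our last result is a consequence of the cyclic symmetry in Lemma~\ref{lem:operations}(b). Recall that $c=0$ and $H_1=(0,\infty)$. Let $\phi_0,\phi_1,\dots$ be the sequence
\[
f_r,\ \dots,\ f_1,\ xf_r,\ \dots,\ xf_1,\ x^2f_r,\ \dots
\]

\begin{thm}\label{thm:TP}
For an alternating system,
\begin{equation}\label{eq:TP}
\det\big(\phi_{t_a}(x_b)\big)_{a,b=1}^p>0\qquad\text{whenever } t_1<\dots<t_p,\quad 0<x_1<\dots<x_p .
\end{equation}
Consequently $(x^{k_1}\mu_1,\dots,x^{k_r}\mu_r)$ is perfect for all $k_1,\dots,k_r\in\bbN$, and the derivatives of $A_\bn^{(j)}$ of orders $0,\dots,n_j-1$ do not vanish at $0$, for all $\bn$ and $j$.
\end{thm}
\begin{proof}
First let $t_1,\dots,t_p$ be consecutive. The operation of Lemma~\ref{lem:operations}(b) shifts the sequence $(\phi_t)$ by one place, and multiplication by $x$ shifts it by $r$ places in the opposite direction. So the $\phi_{t_a}$ are the functions $x^s\widetilde f_i$, $0\le s<\widetilde n_i$, for some $(\widetilde f_1,\dots,\widetilde f_r)\in\calF_r$ and some $\widetilde\bn$ with $|\widetilde\bn|=p$. By Theorem~\ref{thm:AT} and the definition of $\calF_r$, no combination of them has $p$ sign changes on $H_1$.

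A non-trivial combination $L$ is analytic on $H_1$, and is not identically zero by Theorem~\ref{thm:AT}. If it had $p$ distinct zeros there, then one of $L\pm\eps\phi_{t_1}$ would have $p$ sign changes for small $\eps$. Indeed, the zeros of odd order persist, and for one choice of the sign at least half of the zeros of even order split into two. So the determinant in \eqref{eq:TP} is not zero.

The measures $(\rho_2,\dots,\rho_r)$ of separated alternating systems form a convex set, so on this set the determinant has one sign. Approximating $d\rho_k=t^{-1/r}dt$, for which $\phi_t$ is a positive multiple of $x^{(t+1)/r-1}$, we get in the limit a positive generalized Vandermonde determinant. So the sign is positive for separated systems, and by Lemma~\ref{lem:approx} for all alternating systems.

Fekete's criterion \cite[Ch.~2]{Pin} says that if all the minors of a matrix with consecutive rows and consecutive columns are positive, then all its minors are positive. This gives \eqref{eq:TP} in general.

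Thus every finite subfamily of $(\phi_t)$ is a Chebyshev system on $H_1$. A non-trivial combination of the functions $x^{k_i+s}f_i$, $0\le s<n_i$, has at most $|\bn|-1$ zeros on $H_1$, and so is not $\sigma_1$-orthogonal to all polynomials of degree less than $|\bn|$. This is the asserted perfectness. Finally, $L_{\bA_\bn}$ has $|\bn|-1$ zeros on $H_1$, so none of its $|\bn|$ coefficients with respect to the functions $x^sf_i$ can vanish.
\end{proof}

\end{document}
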